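\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Exact Range of Betweenness Centrality Exponents in Scale-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the values that the betweenness centrality (BC) exponents of a scale-free network can take. Let $\gamma$ and $\delta$ describe the distributions of the connectivity and of the BC, and let $\eta$ describe the growth of the average BC with connectivity. For small-world networks the possible values are exactly those with $3-\gamma\le\eta\le\gamma-1$ and $2\le\delta\le1+(\gamma-1)/\eta$. The bound $\delta\ge(\gamma+1)/2$ is thus replaced by the optimal window $2\le\delta\le2/(3-\gamma)$ for $\gamma<3$, and it fails for $\gamma>3$. We also obtain the exact region when distances grow as a power of the size, both for general networks and for trees. Every point of these regions is realized by an explicit network. Finally, we show without reference to a model that a bottleneck in a small world forces $\delta=2$, and that sub-logarithmic distances exclude any size-independent tail with $\delta>2$.
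\end{abstract}

\maketitle

\section{Introduction}

When the traffic on a network follows shortest paths, a few nodes often handle a large part of it. These nodes are the first to become congested and their failure is the most damaging, so one would like to know how evenly or unevenly the traffic can be shared. The usual measure of the share of a node $v$ is its betweenness centrality (BC), or load~\cite{Freeman},
\begin{equation}
g(v)=\sum_{s,t}\mu_{st}(v),\qquad \mu_{st}(v)=\frac{\sigma_{st}(v)}{\sigma_{st}} .
\end{equation}
The sum runs over ordered pairs of distinct nodes other than $v$. Among the $\sigma_{st}$ shortest paths (geodesics) joining $s$ to $t$, the number containing $v$ is $\sigma_{st}(v)$. A geodesic of length $L$ has $L-1$ interior nodes, which gives the well-known sum rule
\begin{equation}
\sum_v g(v)=N(N-1)(\ell-1),
\label{sum}
\end{equation}
where $N$ is the number of nodes and $\ell$ the mean distance between two of them.

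In scale-free networks, where the connectivity $k$ is distributed as $P(k)\sim k^{-\gamma}$, one commonly observes two further power laws, $P(g)\sim g^{-\delta}$ and $g\sim k^\eta$. Barth\'elemy~\cite{Bar} argued that $\eta\le2$ and hence that
\begin{equation}
\delta\ge\frac{\gamma+1}{2},
\label{old}
\end{equation}
with equality for trees, and he asked which properties of a network control $\eta$. Later studies, reviewed below, treated particular models or relied on scaling hypotheses. Here we find the complete set of constraints on these exponents, and we prove by construction that there are no others.

All our networks are connected, simple, undirected and unweighted, and $g$ is not rescaled. Asymptotic statements refer to a sequence of networks with $N\to\infty$. We write $A\lesssim B$ if $A\le N^{o(1)}B$, uniformly in the running variables, and $A\approx B$ if both $A\lesssim B$ and $B\lesssim A$. Logarithmic corrections are therefore allowed. Brackets $\langle\cdot\rangle$ denote averages over nodes.

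\section{Centrality, Connectivity and Distance}

We first give a precise meaning to the exponents. We take $\gamma>2$, $\delta>1$ and $\eta>0$, and we abbreviate
\[
\beta=\gamma-1,\qquad p=\delta-1 .
\]
A network is scale-free, with the natural cut-off also used in~\cite{Bar}, if
\begin{equation}
\#\{v:k_v\ge k\}\approx Nk^{-\beta}\quad(1\le k\le k_{\max}),\qquad k_{\max}\approx N^{1/\beta}.
\label{deg}
\end{equation}
The mean distance and the largest BC define two exponents $\lambda$ and $\omega$,
\begin{equation}
\ell\approx N^{\lambda},\qquad g_{\max}\approx N^{1+\omega},
\label{lo}
\end{equation}
and we call the network a small world if $\lambda=0$. The BC distribution has exponent $\delta$ if, for some constant $b<\omega$,
\begin{equation}
\#\{v:g(v)\ge N^{1+z}\}\approx N^{1-p(z-b)}\quad\text{for each fixed }z\in(b,\omega).
\label{delta}
\end{equation}
This is the cumulative form of $P(g)\sim g^{-\delta}$ between a lower scale $N^{1+b}$ and the cut-off $g_{\max}$. Lastly, for $k=1,10,100,\dots$ let $\bar g(k)$ be the average BC of the nodes with connectivity in the bin $[k,10k)$. The exponent $\eta$ is defined by
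\begin{equation}
\bar g(k)\approx N^{1+b'}k^{\eta}\quad\text{for all non-empty bins},
\label{eta}
\end{equation}
where $b'$ is a constant. Nothing else is assumed about $b$ and $b'$. We will see that both are non-negative, so that counting the endpoints of the paths, which adds $2(N-1)$ to $g$, leaves these laws unchanged.

We say that $(\gamma,\lambda,\omega,\delta,\eta)$ is \emph{attainable} if some sequence of networks satisfies Eqs.~(\ref{deg})--(\ref{eta}). The results are stated in this section and proved in the next.

\subsection{General Scale-Free Networks}

Goh et al.~\cite{Goh1,Goh2} proposed from numerical data that $\delta$ takes only the values $2.2$ and $2$, and this universality was then debated~\cite{Comment,Bar}. If the BC is a function of the connectivity, the exponents are related by $\delta=1+(\gamma-1)/\eta$~\cite{Vaz}. Narayan and Saniee~\cite{NS} combined the sum rule with a finite-size scaling hypothesis and predicted $\eta=\gamma-1$ and $\delta=2$ for preferential attachment. Kitsak et al.~\cite{Kit} also proposed $\delta=2$ for non-fractal networks. The general answer is the following.

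\medskip\noindent\textbf{Result 1.} \emph{The exponents are attainable if and only if $0\le\lambda<\omega\le1$ and}
\begin{align}
2-\frac{\lambda}{\omega}\;\le\;&\delta\;\le\;1+\frac{1}{\omega-\lambda},
\label{Rd}\\
3-\gamma-\lambda(\gamma-1)\;\le\;&\eta\;\le\;(\omega-\lambda)(\gamma-1).
\label{Re}
\end{align}
\emph{Each such point is attained by networks without triangles, and also by networks with average clustering coefficient at least $2/3$.}
\medskip

For small worlds we set $\lambda=0$ and eliminate $\omega$. The attainable region is then exactly
\begin{equation}
3-\gamma\le\eta\le\gamma-1,\qquad 2\le\delta\le1+\frac{\gamma-1}{\eta}.
\label{sw}
\end{equation}
The relation of~\cite{Vaz} is the upper edge of this region. Whether or not we impose it, the possible values of $\delta$ are
\begin{equation}
2\le\delta\le\frac{2}{3-\gamma}\quad(2<\gamma<3),\qquad\qquad 2\le\delta<\infty\quad(\gamma\ge3).
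\label{window}
\end{equation}
For $\gamma<3$ this is strictly stronger than Eq.~(\ref{old}), and the window shrinks to the point $\delta=2$ as $\gamma\to2$. For $\gamma>3$ it shows that Eq.~(\ref{old}) and the bound $\eta\le2$ do not hold in general. The inequality $\delta\ge2$ is a direct consequence of the sum rule, in the spirit of~\cite{NS}. What is new is the opposite bound and the fact that the whole region is filled. In particular, the small-world property does not imply $\delta=2$, and vanishing clustering puts no constraint on $\eta$.

\subsection{Trees}

For the Barab\'asi--Albert (BA) tree, $\delta=2$ was derived by Szab\'o et al.~\cite{Sza} and proved by Bollob\'as and Riordan~\cite{BRtree}. Goh et al.~\cite{Goh2} found the same value for growing trees with other values of $\gamma$, and its extension to all trees was disputed in~\cite{Bar}. For fractal trees of dimension $d_B$, a scaling argument gives $\delta=2-1/d_B$~\cite{Kit}.

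\medskip\noindent\textbf{Result 2.} \emph{The exponents are attainable by trees if and only if $0\le\lambda<\omega=1$ and}
\begin{equation}
2-\lambda\le\delta\le\frac{2-\lambda}{1-\lambda},\qquad
1-\lambda(\gamma-1)\le\eta\le(1-\lambda)(\gamma-1).
\label{Rt}
\end{equation}

The formula of~\cite{Kit}, with $\lambda=1/d_B$, is the lower end of this interval. For small-world trees the interval reduces to $\delta=2$, so equality in Eq.~(\ref{old}) holds for them only at $\gamma=3$, while $\eta$ can lie anywhere in $[1,\gamma-1]$. The argument for $\eta=2$ in~\cite{Bar} assumes that the $k$ branches at a node have a common size independent of $k$. In a tree this cannot be so, since their sizes add up to $N-1$.

\subsection{Bottlenecks and Ultra-Small Networks}

The region (\ref{sw}) is large, but measured values of $\delta$ are usually close to $2$. We identify two structural properties which lead to this value.

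A network has a \emph{bottleneck} if, for some constants $c,\epsilon>0$, one can remove at most $N^{1-\epsilon}$ nodes and leave no component larger than $(1-c)N$. All trees and all planar networks have one, since removing $O(\sqrt N)$ nodes suffices with $c=1/3$~\cite{LT}. Such separators are known to force a large maximal load~\cite{Sre,ST}. We find that they constrain the distribution at all smaller scales as well. Let $g_{(m)}$ be the $m$-th largest BC.

\medskip\noindent\textbf{Result 3.} \emph{In a scale-free small world with a bottleneck, $g_{(m)}\lesssim N^2/m$ for all $m$, and for each fixed $a\in(0,\epsilon)$ there is a rank $m$ with}
\begin{equation}
N^{1-a}\le m\lesssim N^{1-a(\gamma-2)/(\gamma-1)},\qquad g_{(m)}\approx N^2/m .
\label{zipf}
\end{equation}
\emph{If the estimate in Eq.~(\ref{delta}) holds on some interval $z\in(b,z_1)$, however short, then $\delta=2$.}
\medskip

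The second property is that distances are much shorter than $\ln N$. Here we have inequalities which hold at every finite size.

\medskip\noindent\textbf{Result 4.} \emph{For any network which is not a complete graph, and any $r>1$,}
\begin{equation}
\frac{\langle g\ln k\rangle}{\langle g\rangle}\ge\ln K,\qquad
\frac{\langle g^r\rangle}{\langle g\rangle^r}\ge\left(\frac{K}{\langle k\rangle}\right)^{r-1},\qquad\text{where}\quad
K=\left(\frac{N-1}{e\,\ell\,\langle k\rangle}\right)^{1/(\ell-1)} .
\label{ent}
\end{equation}
\emph{Suppose that $\langle k\rangle$ is bounded and $\ell=o(\ln N)$, and let $C$ denote constants independent of $N$. Then no bound ${\rm Prob}(g>x\langle g\rangle)\le Cx^{1-\delta}$ with $\delta>2$ can hold for all $x$. If moreover ${\rm Prob}(k_v\ge k)\le Ck^{1-\gamma}$, then no bound $\bar g(k)\le C\langle g\rangle k^\eta$ with $\eta<\gamma-1$ can hold for all bins.}
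\medskip

The BA model with at least two links per new node has diameter of order $\ln N/\ln\ln N$~\cite{BRdiam}, so Result 4 applies to it. The values $\delta\simeq2.2$--$2.3$ fitted for this model~\cite{Goh1,Bar} therefore cannot describe a size-independent tail of $g/\langle g\rangle$.

\section{Derivation and Discussion of the results}

\subsection{Necessity of the Bounds}

We start with two consequences of Eq.~(\ref{deg}). For any set $A$ of nodes,
\begin{equation}
\sum_{v\in A}k_v\lesssim\sum_{k\ge1}\min(|A|,Nk^{-\beta})\lesssim N\left(\frac{|A|}{N}\right)^{1-1/\beta}.
\label{vol}
\end{equation}
If $|A|\le N^{1-\epsilon}$, all but $o(N)$ nodes $s$ thus have no neighbor in $A$. Any geodesic from such an $s$ to a non-adjacent node has an interior node outside $A$, namely its second node. Since $k_{\max}=o(N)$, we get
\begin{equation}
|A|\le N^{1-\epsilon}\quad\Rightarrow\quad\sum_{v\notin A}g(v)\ge(1-o(1))N^2 .
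\label{bulk}
\end{equation}

\emph{Bounds on $\delta$.} We must have $b\ge0$. Otherwise we could take $z<0$ in $(b,\omega)$, and the set $A=\{v:g(v)\ge N^{1+z}\}$ would violate Eq.~(\ref{bulk}). Also $\omega\le1$ because $g\le N^2$, and $p(\omega-b)\le1$ because the count in Eq.~(\ref{delta}) is at least one for $z<\omega$.

We now evaluate the sum rule by cutting $(b,\omega)$ into finitely many short intervals. The nodes with $g$ near $N^{1+z}$ contribute with the exponent $2+z-p(z-b)$, which is linear in $z$. Those with $g<N^{1+b+\epsilon}$ contribute at most $N^{2+b+\epsilon}$. Since $\ell\ge2-o(1)$, we have $\ell-1\approx\ell$ and therefore
\begin{equation}
\lambda=\max\{b,\;\omega-p(\omega-b)\}.
\label{lam}
\end{equation}
In particular $0\le\lambda<\omega$. If $p\ge1$, then $b=\lambda$ and $1\le p\le1/(\omega-\lambda)$. If $p<1$, then $p(\omega-b)=\omega-\lambda$, and $b\ge0$ gives $1-\lambda/\omega\le p<1$. In both cases Eq.~(\ref{Rd}) holds.

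\emph{Bounds on $\eta$.} Equation (\ref{bulk}) with $A=\{v:k_v\ge N^\epsilon\}$ gives $b'+\epsilon\eta\ge0$ for all small $\epsilon$, so $b'\ge0$. The highest bin gives $b'+\eta/\beta\le\omega\le1$, and thus $\eta\le\beta$. Summing Eq.~(\ref{eta}) over the bins, whose sizes are $\lesssim Nk^{-\beta}$, now gives $\sum_vg(v)\approx N^{2+b'}$. Hence $b'=\lambda$, which proves the upper bound in Eq.~(\ref{Re}).

The lower bound is automatic for $\gamma\ge3$, so let $\beta<2$. Take a node $v$ of connectivity $k_{\max}$, and let $\mathcal P$ be the set of ordered pairs of distinct, non-adjacent neighbors of $v$. The network has $\approx N$ links, far fewer than $k_{\max}^2\approx N^{2/\beta}$, so $|\mathcal P|\approx N^{2/\beta}$. For a pair in $\mathcal P$, $\sigma_{st}$ is the number of common neighbors. Therefore
\[
\sum_{\mathcal P}\sigma_{st}\le\sum_uk_u^2\lesssim Nk_{\max}^{2-\beta}\approx N^{2/\beta},
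\]
and the Cauchy--Schwarz inequality gives
\begin{equation}
g(v)\ge\sum_{\mathcal P}\frac1{\sigma_{st}}\ge\frac{|\mathcal P|^2}{\sum_uk_u^2}\gtrsim N^{2/\beta}.
\end{equation}
The highest bin contains only $N^{o(1)}$ nodes, so $1+\lambda+\eta/\beta\ge2/\beta$. This is the lower bound in Eq.~(\ref{Re}).

\emph{Trees.} If the branches at $v$ have sizes $N_i$, then $g(v)=\sum_iN_i(N-1-N_i)$. Every tree has a node with all $N_i\le N/2$, and for it $g\ge(N-1)(N/2-1)$. Hence $\omega=1$. If $k_v\ge2$, each term of the sum is at least $N-2$, so $g(v)\ge(N-2)k_v$. For the highest bin this gives $\lambda+\eta/\beta\ge1/\beta$. Together with Eqs.~(\ref{Rd}) and (\ref{Re}) we obtain Eq.~(\ref{Rt}).

\subsection{A List of Target Nodes}

We now fix exponents allowed by Result 1 and construct networks which have them. Let $M=2^D$ with $D\to\infty$. We set $b=\lambda$ if $p\ge1$, and $b=\omega-(\omega-\lambda)/p$ if $p<1$. By Eq.~(\ref{Rd}) we have $0\le b\le\lambda$ and $p(\omega-b)\le1$, and Eq.~(\ref{lam}) is satisfied.

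A \emph{batch} $(m,k,x)$ stands for $m$ ``marked'' nodes, which are to have connectivity close to $k$ and BC close to $Mx$. We use the following $O(D)$ batches.

(i) For each power of two $x\in[M^b,M^\omega]$ we take $(\lceil M(M^b/x)^p\rceil,1,x)$.

(ii) For each power of two $k\in[2,M^{1/\beta}]$ we put
\[
m_k=\lceil Mk^{-\beta}\rceil,\qquad x_k=M^\lambda k^\eta,\qquad y_k=\min(m_kx_k,M^\omega).
\]
If $p\ge1$ we take the batch $(m_k,k,x_k)$. If $p<1$ we take the two batches $(m_k,k,\min(k,x_k))$ and $(\lceil m_kx_k/y_k\rceil,k,y_k)$.

Equation (\ref{Re}) gives
\begin{equation}
k^2/M\le x_k\le M^\omega ,
\label{xk}
\end{equation}
as one sees by checking the extreme values $k=1$ and $k=M^{1/\beta}$. In particular $y_k\ge x_k$. For each $k\ge2$, the batches with that $k$ therefore have $\sum m\approx m_k$ and $\sum mx\approx m_kx_k$. Moreover, every batch satisfies
\begin{equation}
1\le x\le M^\omega,\qquad mk\lesssim M,\qquad m\,x^p\,k^{\max(1-p,0)}\lesssim M^{1+bp}.
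\label{batch}
\end{equation}
Only the last inequality needs a comment, and only for (ii). For $p\ge1$ it follows from $\eta p\le\beta p(\omega-\lambda)\le\beta$. For $p<1$, its left side is at most $m_kk\lesssim M$ for the first batch. For the second batch there are two cases. If $y_k=m_kx_k$, then $m=1$ and the left side is at most $M$. If $y_k=M^\omega$, it is
\[
\lesssim M^{1+\lambda-\omega+\omega p}\,k^{\eta-\beta+1-p}\le M^{1+bp},
\]
because $\eta\le\beta(\omega-\lambda)\le\beta p$ and $\beta>1$.

It is enough to build a network of size $N\approx M$ which contains the marked nodes of all the batches and has the following properties.

\begin{itemize}
\item[(a)] Marked nodes have connectivity $k+\kappa$, with the same $\kappa\in\{1,2,3\}$ for all of them. The other nodes have connectivity at most $6$.
\item[(b)] Marked nodes satisfy $Mx\lesssim g\lesssim Mx+k^2$.
\item[(c)] $g_{\max}\lesssim M^{1+\omega}$ and $\sum_vg(v)^p\lesssim M^{1+(1+b)p}$.
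\end{itemize}

Indeed, (a) gives Eq.~(\ref{deg}). Property (b) for the batches (i) gives $g_{\max}\gtrsim M^{1+\omega}$ and the lower bound in Eq.~(\ref{delta}). The matching upper bounds follow from (c) and Markov's inequality. The computation leading to Eq.~(\ref{lam}) then gives $\ell\approx N^\lambda$. By (b) and Eq.~(\ref{xk}), the marked nodes with a given $k\ge2$ have average BC $\approx Mx_k$, which is Eq.~(\ref{eta}) for every bin except the first. The first bin has $\approx M$ nodes. Their total BC is $\lesssim M^{2+\lambda}$ by the sum rule, and $\gtrsim M^{2+\lambda}$ because they include the marked nodes with $k=2$. Equation (\ref{eta}) thus holds there too.

\subsection{Construction of the Trees}

Assume the conditions of Result 2, which imply those of Result 1. The bound $\eta\ge1-\lambda\beta$ gives $x_k\ge k$, so $x\ge k$ in every batch.

For each batch we distribute its $m$ marked nodes as evenly as possible over $n=\lceil\min(m,M/x)\rceil$ vertical paths. We attach $k$ leaves to each marked node, and we hang a balanced binary tree of $\lceil x\rceil$ nodes below each path. A path with its leaves has $\lesssim k+mkx/M\lesssim x$ nodes, so the batch uses $\lesssim nx\lesssim M$ nodes. We then hang all the paths, together with one extra balanced binary tree of $M$ nodes, from the leaves of a single balanced binary tree. The result is a rooted tree with $N\approx M$ which satisfies (a) with $\kappa=2$.

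If $N_v$ is the size of the subtree rooted at $v$, then
\[
2(N_v-1)(N-N_v)\le g(v)\le2NN_v .
\]
For a marked node we have $x\le N_v-1\lesssim x$ and $N-N_v\ge M$, so $g\approx Mx$. This proves (b), and by Eq.~(\ref{batch}) the marked nodes obey the moment bound in (c).

Every node has $O(D)$ unmarked ancestors. The sum of $N_v$ over unmarked nodes is therefore $\lesssim M$, and their total BC is $\lesssim M^2$. For $p\ge1$ they contribute $\lesssim M^{2p}$ to $\sum g^p$, which suffices because $p(1-b)\le1$. For $p<1$ they contribute $\lesssim M^{1-p}M^{2p}$ by concavity, which suffices because $b\ge0$. Finally $g_{\max}\le N^2$. This proves (c) and Result 2.

\subsection{Construction of the Networks with Loops}

In a tree, a hub carries the traffic of almost all its neighbors, and some node carries a finite fraction of all the traffic. To avoid both effects we send the traffic along many parallel strands and tune the number of geodesics on each. The hubs then receive links which almost no geodesic can use.

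We use the classical butterfly network~\cite{Lei}. It has levels $0,\dots,d$, each a copy of the set of binary words of length $d$. A word at level $i-1$ is linked to two words at level $i$: itself, and the word with its $i$-th bit flipped. Any node at level $0$ is joined to any node at level $d$ by exactly one path of length $d$.

A \emph{stage} of width $n=2^d\le M$ consists of $n$ disjoint paths of length $10D$, called \emph{strands} and labeled by the words, together with two butterflies. The left ends of the strands form level $0$ of one butterfly and the right ends form level $0$ of the other. We place stages in a row, with consecutive widths differing by a factor of at most $2$. Two nodes in the facing outer levels of consecutive stages are joined by a \emph{connector} when one label is a prefix of the other (or equal to it). This defines a graph $H$. It is made of successive layers, and all its links join consecutive layers.

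We make two modifications. First, each strand receives a \emph{weight} $w=2^i\le n$. We duplicate its nodes at positions $2,4,\dots,2i$, giving each copy the same two neighbors as the original, so that the strand can be crossed in $w$ shortest ways. This gives a graph $G'$. Second, a \emph{block} is a set of $k=2^j$ strands of one stage whose labels agree beyond the $j$-th bit. In certain disjoint blocks we mark the midpoint of one strand and join it by \emph{hub links} to the other $k-1$ midpoints. This gives the final network $G$.

\emph{Choice of the parameters.} Each batch has its own stages. Their width $n$ is the smallest power of two not less than
\begin{equation}
\max(k,M^{1-\lambda})\quad\text{if }p\ge1,\qquad\qquad\min(M,kM/x)\quad\text{if }p<1 .
\label{width}
\end{equation}
For $p\ge1$ all batches have $x\ge M^\lambda$, so in both cases $\max(k,M/x)\le n\le M$. We use $m$ blocks of $k$ strands, with $\lfloor\min(n/k,M/x)\rfloor$ blocks per stage (possibly fewer in the last). The weight of a strand with a marked midpoint is the smallest power of two not less than $xn/M$, and all other weights are $1$. The weights in a stage then add up to at most $3n$. To each strand we associate the nominal load
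\[
\tau=M^2w/n .
\]
It is $\approx Mx$ on marked strands and equals $M^2/n$ on the others.

A batch needs
\begin{equation}
R\lesssim1+\frac{mk}{n}+\frac{mx}{M}
\label{stages}
\end{equation}
stages, and hence $nR\lesssim M+mxn/M\lesssim M$ strands. For $p<1$ the last step follows from $n\le2kM/x$. For $p\ge1$ it follows from $n\lesssim k+M^{1-\lambda}$, $x\le M$ and $mx\lesssim M^{1+\lambda}$, the latter being a consequence of Eq.~(\ref{batch}) and $x\ge M^\lambda$.

We complete the row with plain stages, which have unit weights and no marked node. We put one of width $M$ at each end and use $O(D^2)$ others to interpolate between different widths. Then $N\approx M$, and (a) holds with $\kappa=1$. Two nodes of a stage are always at distance $O(D)$, so in each of $H$, $G'$ and $G$,
\begin{equation}
\text{a geodesic contains $O(D)$ nodes of any given stage.}
\label{few}
\end{equation}

\emph{Effect of the hub links.} The \emph{region} of a marked block of size $k=2^j\ge2$ consists of its strands and of the nodes with the same labels at levels $0,\dots,j$ of the two butterflies. Regions are disjoint and have $\lesssim k$ nodes. A path can leave a region only through one of its level-$j$ nodes, and each of these is at distance exactly $5D+j$ from every midpoint of the block. All these midpoints are therefore at the same distance from any node outside the region. It follows that a geodesic which uses a hub link lies entirely inside the corresponding region.

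Pairs which are not in a common region thus have the same geodesics in $G$ and in $G'$. For a pair inside a region and a node $v$ outside it, a geodesic through $v$ uses no hub link. If such a geodesic exists, all the geodesics of $G'$ for this pair remain geodesics of $G$, so $\mu_{st}(v)$ cannot increase. Consequently
\begin{equation}
g_G(v)\le g_{G'}(v)+\Delta(v),\qquad\sum_{v\in\text{region}}\Delta(v)\lesssim k^2 ,
\label{hub}
\end{equation}
where $\Delta(v)$ is the contribution of the pairs inside the region of $v$, and is zero outside the regions.

\emph{Geodesics of $G'$.} Deleting the interiors of the strands splits $H$ into \emph{junctions}. Each consists of two butterflies and their connectors, or of one butterfly at an end of the row. For junction nodes $s,t$, let $P_{st}$ be the uniform law on the geodesics $\pi$ of $H$ from $s$ to $t$, with expectation $E_{st}$. Let $P'_{st}$ be the law obtained from a uniform geodesic of $G'$ by identifying copies with their originals. It weights $\pi$ by the product of the weights of its strands. Summing over all pairs of junction nodes, and counting endpoints as part of $\pi$, we define
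\[
\Phi(v)=\sum_{s,t}P_{st}(v\in\pi),\qquad\Phi'(v)=\sum_{s,t}P'_{st}(v\in\pi).
\]
We claim that
\begin{equation}
g_{G'}(v)\lesssim M+\Phi'(v),
\label{gate}
\end{equation}
where a copy is given the value of its original. If $v$ is interior to a strand, the pairs with an endpoint in that strand contribute $\lesssim M$. For any other pair $s,t$, a geodesic through $v$ visits $s',v,t'$ in this order (possibly with coincidences). Here $s'=s$ if $s$ is a junction node, $s'$ is an end of the strand of $s$ otherwise, and $t'$ is defined likewise. Given that it visits $s'$ and then $t'$, a uniform geodesic is uniform between them. Since each junction node serves as $s'$ for $O(D)$ nodes $s$, Eq.~(\ref{gate}) follows.

A junction has diameter at most $4D+1$, which is less than the length of a strand. A geodesic between junction nodes therefore never returns to a junction it has left, and it crosses exactly one strand in each stage lying between its endpoints. When it crosses a whole junction, the length of the crossing does not depend on the entry and exit points, and there is exactly one shortest crossing through each connector.

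The set of geodesics of $H$ from $s$ to $t$ is thus a Cartesian product. Its factors are the initial part up to the far end of the first strand, the connector in each junction that is fully crossed, the strand in each intermediate stage, and the final part including the last strand. (If at most one strand is crossed there is a single factor.) These factors are independent under both $P_{st}$ and $P'_{st}$. Each contains at most one strand, and passing to $P'_{st}$ multiplies its law by $w/E_{st}w\le w$.

Now let $v$ belong to stage $q$. The event $v\in\pi$ depends on at most one factor which contains a strand, and this strand lies in stage $q-1$, $q$ or $q+1$. Hence
\begin{equation}
P'_{st}(v\in\pi)\le E_{st}\big[\mathbf 1_{v\in\pi}F_q(\pi)\big],\qquad F_q=w_{q-1}+w_q+w_{q+1},
\label{tilt}
\end{equation}
where $w_i(\pi)$ is the weight of the strand used in stage $i$, or $1$ if none is used. If $v$ is interior to a strand, $F_q$ can be replaced by the weight of that strand.

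Flipping a given bit in all the labels which have it is an automorphism of $H$, and these automorphisms act transitively on each layer. So $\Phi$ is constant on each layer. If $n_q$ is the width of stage $q$, Eq.~(\ref{few}) then gives
\begin{equation}
\Phi(v)\lesssim M^2/n_q\qquad\text{for $v$ in stage $q$}.
\label{sym}
\end{equation}

\emph{Proof of (b).} There are at least $M^2$ pairs with $s$ in the first junction and $t$ in the last. By the product structure, each of them uses a given marked strand with probability at least $w/(3n)$. A marked node thus has $g\ge Mx/3$. Conversely, Eqs.~(\ref{hub})--(\ref{sym}) give $g\lesssim M+\tau+k^2\lesssim Mx+k^2$.

\emph{Proof of (c).} Neighboring stages have comparable widths, so the same equations give $g_{\max}\lesssim\max\tau+\max k^2$. This is $\lesssim M^{1+\omega}$, by Eqs.~(\ref{xk}) and (\ref{batch}) and because all widths are at least $M^{1-\omega}$.

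For $p\ge1$, Eq.~(\ref{tilt}) and H\"older's inequality give
\[
\Phi'(v)^p\le\Phi(v)^{p-1}\sum_{s,t}E_{st}\big[\mathbf 1_{v\in\pi}F_q^p\big].
\]
We sum over the nodes of stage $q$, using Eqs.~(\ref{few}) and (\ref{sym}):
\[
\sum_{v\in\text{stage }q}\Phi'(v)^p\lesssim\left(\frac{M^2}{n_q}\right)^{p-1}\sum_{s,t}E_{st}F_q^p
\lesssim\sum_{|i-q|\le1}\;\sum_{\text{strands of stage }i}\tau^p .
\]
In the last step, a strand of stage $i$ is used with total mass $\lesssim M^2/n_i$ by Eq.~(\ref{sym}), and the paths using no strand of that stage are absorbed because $w\ge1$. Since $\tau\ge M$, Eqs.~(\ref{hub}) and (\ref{gate}) yield
\[
\sum_vg(v)^p\lesssim\sum_{\text{strands}}\tau^p+\sum_{\text{marked nodes}}k^{2p}.
\]
There are $\lesssim M$ unmarked strands, each with $\tau\le M^{1+\lambda}=M^{1+b}$. For the marked ones, $\tau\approx Mx$ and $k^2\le Mx$. The required bound now follows from Eq.~(\ref{batch}).

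For $p<1$, a stage has $\lesssim n$ nodes, and its total BC is $\lesssim M^2$ by Eq.~(\ref{few}). By concavity it contributes $\lesssim M^{2p}n^{1-p}$ to $\sum g^p$. The plain stages thus contribute $\lesssim M^{1+p}$. For a batch, Eqs.~(\ref{width}) and (\ref{stages}) give $R\lesssim1+mx/M$, so its contribution is
\[
\lesssim M^{2p}\left[M^{1-p}+\frac{mx}{M}\left(\frac{kM}{x}\right)^{1-p}\right]
=M^{1+p}+M^p\,mx^pk^{1-p}\lesssim M^{1+(1+b)p}.
\]
This proves (c).

\emph{Clustering.} All links other than hub links join consecutive layers, so a triangle of $G$ would contain one or three hub links. Three is impossible because hub links form disjoint stars. One is impossible because two midpoints have no common neighbor in another layer. Thus $G$ has no triangles.

We can also attach to each node of $G$ two new nodes which form a triangle with it. Connectivities increase by $2$, and the BC of an old node becomes $9g+O(N)$. The new nodes, which are two thirds of the total, have BC zero and clustering coefficient $1$. Properties (a)--(c) are preserved, and the proof of Result 1 is complete.

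\subsection{Networks with a Bottleneck}

In a small world the sum rule gives $mg_{(m)}\lesssim N^2$. For the converse, let $S$ be the set whose removal splits the network, and let $m_0=\lceil N^{1-a}\rceil$. Let $A$ consist of $S$ and the $m_0$ nodes of largest BC, and let $\partial A$ be the set of nodes outside $A$ with a neighbor in $A$. By Eq.~(\ref{vol}), $|\partial A|\lesssim N^{1-a(1-1/\beta)}$.

For each of the $N-o(N)$ nodes $s$ outside $A\cup\partial A$, at least $cN$ nodes $t$ cannot be reached without meeting $S$. On a geodesic from $s$ to such a $t$, the node just before the first visit to $A$ is an interior node and belongs to $\partial A$. Since $\partial A$ contains none of the $m_0$ most central nodes,
\begin{equation}
\sum_{m=m_0+1}^{m_0+|\partial A|}g_{(m)}\ge\sum_{v\in\partial A}g(v)\ge(c-o(1))N^2 .
\end{equation}
As $\sum_{m\le N}1/m=O(\ln N)$, one of these ranks has $mg_{(m)}\gtrsim N^2$. This is Eq.~(\ref{zipf}).

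Suppose now that Eq.~(\ref{delta}) holds on $(b,z_1)$. As before, Eq.~(\ref{bulk}) gives $b\ge0$. The bound $g_{(m)}\lesssim N^2/m$ gives $p(z-b)\ge z$ on this interval, hence $b=0$ and $p\ge1$. Next take $a<\min(\epsilon,z_1)$. Along a subsequence, the rank in Eq.~(\ref{zipf}) satisfies $m\approx N^{1-z}$ for some $z\in(0,a]$. For every $z'\in(0,z)$, at least $m$ nodes then have $g\ge N^{1+z'}$, so $pz'\le z$. Thus $p=1$, which proves Result 3.

\subsection{Ultra-Small Networks}

Singling out a destination requires an information $\ln N$, whereas a node $v$ on the way supplies at most $\ln k_v$. Short geodesics must therefore pass through hubs. The sum of $\ln k_v$ along geodesics and its link with the BC appear in the work of Rosvall et al.\ on search information~\cite{Ros}, and the averaging below is akin to the proof of the Moore bound for irregular graphs~\cite{AHL}.

For a path $\pi$ from $s$, let $|\pi|$ be its length and $\Pi(\pi)$ the product of the connectivities of its interior nodes. A random walk from $s$ follows $\pi$ during its first $|\pi|$ steps with probability $1/(k_s\Pi(\pi))$. For each length these probabilities add up to at most $1$. The numbers $\rho_L=\ell^{-1}(1-1/\ell)^{L-1}$, $L\ge1$, add up to $1$, so $\sum_\pi\rho_{|\pi|}/\Pi(\pi)\le k_s$, the sum being over all geodesics from $s$ to other nodes.

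Choose a uniform pair $s\ne t$ and then a uniform geodesic $\pi$ between them. Since $\sigma_{st}\ge1$,
\[
E\big[\rho_{|\pi|}/\Pi(\pi)\big]\le\frac{\langle k\rangle}{N-1}.
\]
On the other hand,
\[
E\ln\rho_{|\pi|}=-\ln\ell+(\ell-1)\ln(1-1/\ell)\ge-\ln(e\ell),\qquad
E\ln\Pi(\pi)=(\ell-1)\frac{\langle g\ln k\rangle}{\langle g\rangle},
\]
where the last equality uses Eq.~(\ref{sum}). Jensen's inequality now gives the first part of Eq.~(\ref{ent}).

Put $h=g/\langle g\rangle$. Jensen's inequality for the probability weights $h(v)/N$ gives both $\langle h\ln(k/h)\rangle\le\ln\langle k\rangle$ and $(r-1)\langle h\ln h\rangle\le\ln\langle h^r\rangle$. Hence
\[
\ln\langle h^r\rangle\ge(r-1)\big(\langle h\ln k\rangle-\ln\langle k\rangle\big),
\]
which gives the second part.

If $\langle k\rangle$ is bounded and $\ell=o(\ln N)$, then $K\to\infty$. A tail bound with $\delta>2$ would keep $\langle h^r\rangle$ bounded for $1<r<\delta-1$. A bound with $\eta<\gamma-1$ would keep $\langle h\ln k\rangle$ below a constant times the convergent sum $\sum k^{\eta-\beta}\ln(10k)$ over $k=1,10,100,\dots$. Both contradict Eq.~(\ref{ent}), and Result 4 follows.

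\medskip

In summary, the BC exponents of scale-free networks obey the constraints (\ref{Rd}) and (\ref{Re}) and no others, and for trees these are replaced by Eq.~(\ref{Rt}). The smallest possible $\delta$ is set by the growth of distances and of the largest load, and not by $\gamma$. In small worlds $\gamma$ instead limits $\delta$ from above, and the presence or absence of triangles changes nothing. A small world can have $\delta>2$ only if it has no bottleneck. Results 1 and 2 concern power laws which extend to the largest nodes, with the natural cut-off on the connectivity. They do not say which point of the allowed region a given random model selects, and it would be interesting to find simple growth rules which reach its interior.

\end{document}
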